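\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[neveradjust]{paralist}
\usepackage[a4paper, total={15cm, 23cm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\sD{\mathsf{D}}
\def\sG{\mathsf{G}}
\newcommand{\ssT}{\mathsf{T}}
\newcommand{\ssN}{\mathsf{N}}
\def\EE{\mathbb{E}}
\def\FF{\mathbb{F}}
\def\JJ{\mathbb{J}}
\def\KK{\mathbb{K}}
\DeclareMathOperator{\kar}{char}

\title{A short proof of the classification of domestic collineations of Moufang hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Parkinson and Van Maldeghem determined the collineations of a Moufang hexagon that send no chamber to an opposite one. We give a short proof of their theorem, based on a factorisation of the unipotent radical of a vertex stabiliser.
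\end{abstract}

\section*{Introduction}

A collineation of a generalised hexagon is \textit{domestic} if no chamber is opposite its image. It is \textit{point-domestic} if no point is opposite its image, \textit{line-domestic} if no line is, and \textit{exceptional domestic} if it is domestic but has neither of these two properties. Parkinson, Temmermans and Van Maldeghem~\cite{PTM} described the possible fixed structures of point-domestic and line-domestic collineations, and found the exceptional domestic collineations of finite hexagons and of Moufang hexagons. Parkinson and Van Maldeghem then classified all domestic collineations, first for split buildings of type $\sG_2$ in~\cite{PVM1}, and afterwards for all Moufang hexagons in~\cite{PVM2}.

The purpose of this paper is to give a simpler proof of the latter classification, which we now state. Every Moufang hexagon comes from a hexagonal system $(\JJ,\FF,\#)$. As in~\cite{PVM2}, we name the two types so that $\FF\cup\{\infty\}$ parametrises the points of a line and $\JJ\cup\{\infty\}$ the lines through a point.

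\begin{thm1}[{\cite[Theorem~1]{PVM2}}]\label{thm:main}
The following hold in a Moufang hexagon $\Gamma$ with hexagonal system $(\JJ,\FF,\#)$.
\begin{compactenum}[$(1)$]
\item The nontrivial line-domestic collineations are the long root elations. They form one conjugacy class.
\item Nontrivial point-domestic collineations exist exactly when $\Gamma$ is mixed, dual split Cayley, or a triality hexagon of type ${^3}\sD_4$. They all have order~$3$.
\begin{compactenum}[$(a)$]
\item If $\Gamma$ is mixed (this includes the dual split Cayley hexagons in characteristic~$3$), they are short root elations and form one class.
\item If $\Gamma$ is dual split Cayley and $\kar\FF\neq3$, they form one class. Their fixed structure is an ovoid if $X^2+X+1$ is irreducible over $\FF$, and a large full subhexagon otherwise.
\item If $\Gamma$ has type ${^3}\sD_4$, they are the conjugates of the nontrivial elements of $\mathrm{Gal}(\JJ/\FF)$. Their fixed structure is a large full subhexagon.
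\end{compactenum}
\item Exceptional domestic collineations exist exactly when $\Gamma$ is the dual split Cayley hexagon over $\FF_2$ or the triality hexagon of $\FF_8/\FF_2$. In both cases they form one class and have order~$4$.
\end{compactenum}
\end{thm1}

The proof in~\cite{PVM2} goes through the fixed structures listed in~\cite{PTM} for each family of hexagons. It uses a coordinatisation, regularity, long double coset calculations, theorems of Hua and Jacobson, the structure of $9$-dimensional hexagonal systems, and the split case from~\cite{PVM1}. None of these is needed here, nor is the list of fixed structures.

Our starting point is that, under a point-domestic collineation $\theta$, every point is fixed or collinear with a fixed point. This gives a factorisation $Q=C_Q(\theta)A$ of a unipotent radical $Q$, where $A$ is a product of two root groups. In the abelianisation of $Q$ the factorisation yields a normal form for $\theta$, involving an automorphism $h$ of $\JJ$ with $z+hz+h^2z=\ssT(z)$. Linear algebra then shows that $\JJ$ is mixed or has dimension at most~$3$. The same factorisation proves existence by a dimension count, and its dual handles line-domestic collineations.

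The normal form and the trace identity are due to Parkinson and Van Maldeghem. They derive them for collineations fixing an ovoid, and deduce from the finished classification that the form covers all point-domestic collineations \cite[Theorem~2.9 and Corollary~2.16]{PVM2}. We prove the normal form directly in all cases and deduce the classification from it. Besides standard facts on Moufang hexagons, we quote just one result, Theorem~\ref{thm:small}. It concerns two finite hexagons, is also quoted in~\cite{PVM2}, and serves only for the uniqueness in part~(3).

Section~\ref{sec:background} contains the background and the factorisation. Sections~\ref{sec:line}, \ref{sec:point} and~\ref{sec:exceptional} treat the three kinds of domestic collineation, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Background and definitions}\label{sec:background}

We first fix the geometric language and recall what we need from~\cite{TW}. The factorisation is obtained in Section~\ref{sec:radical}. Groups act on the left, and $[g,h]=g^{-1}h^{-1}gh$.

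\subsection{Generalised hexagons}

We identify a \textit{hexagon} with its incidence graph, a bipartite graph of diameter $6$ and girth $12$ whose vertices are the points and lines and whose edges are the \textit{chambers}. It is \textit{thick} if all vertices have at least three neighbours. We write $d$ for the distance, and call vertices at distance $6$ \textit{opposite}. A path of length at most $6$ without backtracking is a geodesic. Two non-opposite vertices are joined by a unique geodesic, so a collineation fixing both fixes that geodesic. If $v$ and $w$ are opposite, then non-opposition is a bijection from the neighbours of $v$ to those of~$w$.

An \textit{ovoid} is a set of pairwise opposite points that comes within distance $3$ of every vertex. A subhexagon, not necessarily thick, is \textit{large} if it comes within distance $3$ of every vertex, and \textit{full} if it contains all points of each of its lines. An \textit{apartment} is a $12$-cycle. If a collineation fixes an apartment vertexwise, then its fixed structure is a subhexagon. See~\cite{HVM} for these notions.

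\subsection{Domestic collineations of generalised hexagons}

A collineation is clearly point-domestic if every point is fixed or collinear with a fixed point. The converse is contained in \cite[Theorem~2.7]{PTM}, and we include a proof. Given a line $L$ through a point $p$, we say that a point $y$ lies \textit{beyond} $L$ if $d(p,y)=4$ and $d(L,y)=3$.

\begin{lemma}\label{lem:fixed}
Let $\theta$ be a point-domestic collineation of a thick hexagon.
\begin{compactenum}[$(1)$]
\item Fixed lines are fixed pointwise, and every point that is moved is joined to a fixed point by a line that is moved.
\item If $\theta$ fixes a point $p$ and moves a line $L$ through $p$, then every point beyond $L$ is collinear with a fixed point opposite~$p$.
\end{compactenum}
In particular, if $\theta\neq1$ then $\theta$ fixes two opposite points and moves a line through one of them.
\end{lemma}

\begin{proof}
(1) Let $x$ be a point with $\theta x\neq x$. Suppose that $x$ and $\theta x$ lie on a line $L$. Choose a line $K\neq L,\theta^{-1}L$ through $x$ and a point $y\neq x$ on $K$. Then $(y,K,x,L,\theta x,\theta K,\theta y)$ is a geodesic, a contradiction. So no point is moved to a collinear point, which proves the first claim.

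There is therefore a geodesic $(x,L,m,L',\theta x)$. If $\theta L\neq L'$, then any point $y\neq x,m$ on $L$ gives a geodesic $(y,L,m,L',\theta x,\theta L,\theta y)$, which is impossible. Hence $\theta L=L'$. Now $m$ and $\theta m$ both lie on $L'$, so $\theta m=m$.

(2) Let $(p,L,x,K,y)$ be a geodesic. No point of $K$ is fixed, since its geodesic to $p$ contains $L$. By~(1), $y$ is joined to a fixed point by a line other than $K$, and that point is opposite~$p$.
\end{proof}

The following statement about two hexagons, with $63$ and $819$ points, is the only result on domesticity that we use without proof.

\begin{thm}[{\cite[Corollary~2.11]{PTM}}]\label{thm:small}
In the Moufang hexagon with parameters $(2,2)$, and in the one with parameters $(2,8)$, any two exceptional domestic collineations are conjugate.
\end{thm}

\subsection{Moufang hexagons and hexagonal systems}\label{sec:Moufang}

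Let $\Gamma$ be a Moufang hexagon with collineation group $G$. Fix an apartment $\Sigma$ with consecutive vertices $v_i$, $i\in\mathbb{Z}/12$, where $v_i$ is a point for odd $i$. We use the following facts from \cite[Chapters~3--7]{TW}.

The group $G$ is transitive on apartments labelled in this way. The \textit{root group} $U_i$ consists of the collineations fixing all neighbours of $v_{i+1},\dots,v_{i+5}$. It acts regularly on the apartments containing $v_i,\dots,v_{i+6}$, hence on the neighbours of $v_i$ other than $v_{i+1}$, and on the neighbours of $v_{i+6}$ other than $v_{i+5}$. The conjugates of its nontrivial elements are \textit{long root elations} for even $i$ and \textit{short root elations} for odd~$i$. Elements of the group $U=U_1\cdots U_6$ factorise uniquely.

Let $H$ be the vertexwise stabiliser of $\Sigma$. An element of $H$ centralises $U_i$ if and only if it fixes all neighbours of $v_i$, or equivalently of $v_{i+6}$. Only the identity of $H$ centralises both $U_1$ and $U_6$. Every automorphism of $U$ preserving each of $U_1,\dots,U_6$ is induced by an element of~$H$.

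A \textit{hexagonal system} \cite[(15.15)]{TW} is a vector space $\JJ$ over a field $\FF$ with a quadratic map $\#:\JJ\to\JJ$, an anisotropic cubic form $\ssN$, a symmetric bilinear form $\ssT$ and an element $1=1^{\#}$, subject to certain identities. We identify $\FF$ with $\FF1$, and put $\ssT(a)=\ssT(a,1)$ and $a\times b=(a+b)^{\#}-a^{\#}-b^{\#}$. We need $\ssN(1)=1$, $\ssT(1)=3$, and
\begin{align*}
1\times a&=\ssT(a)-a, & \ssT(a,b)&=\ssT(a)\ssT(b)-\ssT(a\times b),\\
a^{\#\#}&=\ssN(a)a, & a^{\#}\times(a\times b)&=\ssN(a)b+\ssT(a^{\#},b)a.
\end{align*}
These identities persist under extension of scalars (see~\cite{McC}). An \textit{automorphism} of $\JJ$ is a linear bijection commuting with $\#$; it preserves $1$, $\ssN$ and $\ssT$.

In the following examples $\JJ$ is a field.
\begin{compactitem}
\item $\JJ=\FF$ and $a^{\#}=a^2$. This gives the \textit{dual split Cayley} hexagon.
\item $\kar\FF=3$, $\JJ^3\subseteq\FF\subseteq\JJ$, $a^{\#}=a^2$, $\ssN(a)=a^3$ and $\ssT=0$. The system and its hexagon are called \textit{mixed}.
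\item $\JJ/\FF$ is a separable cubic extension with its usual norm and trace form, and $aa^{\#}=\ssN(a)$. If $\JJ/\FF$ is Galois, this gives a \textit{triality hexagon of type} ${^3}\sD_4$.
\end{compactitem}
By \cite[(30.5), (30.6)]{TW}, a system with $\ssT=0$ is mixed, and a system with $\ssT\neq0$ and $1<\dim\JJ\leq3$ is a separable cubic extension. We need nothing else from the classification of hexagonal systems.

By \cite[(16.8), (17.5)]{TW} there are a hexagonal system and isomorphisms $x_i:\JJ\to U_i$ ($i=1,3,5$) and $x_i:\FF\to U_i$ ($i=2,4,6$) for which the nontrivial commutator relations in $U$ are
\begin{equation}\label{eq:comm}
\begin{aligned}
{}[x_1(a),x_3(b)]&=x_2(\ssT(a,b)),\\
[x_3(a),x_5(b)]&=x_4(\ssT(a,b)),\\
[x_2(t),x_6(u)]&=x_4(tu),\\
[x_1(a),x_5(b)]&=x_2(-\ssT(a^{\#},b))\,x_3(a\times b)\,x_4(\ssT(a,b^{\#})),\\
[x_1(a),x_6(t)]&=x_2(-t\ssN(a))\,x_3(ta^{\#})\,x_4(t^2\ssN(a))\,x_5(-ta).
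\end{aligned}
\end{equation}
Any nontrivial element of $U_1$ can serve as $x_1(1)$, at the cost of replacing $\JJ$ by an isotope, which is another hexagonal system for $\Gamma$ \cite[Chapter~29]{TW}.

For $h\in H$ define additive bijections $h_i$ by $hx_i(a)h^{-1}=x_i(h_ia)$. Conjugating the last and the first relation in~\eqref{eq:comm} by $h$ gives
\begin{equation}\label{eq:H}
\begin{aligned}
h_5(tz)&=h_6(t)\,h_1z, &\qquad h_3(tz^{\#})&=h_6(t)(h_1z)^{\#},\\
h_2(t\ssN(z))&=h_6(t)\ssN(h_1z), & h_2(\ssT(z,b))&=\ssT(h_1z,h_3b).
\end{aligned}
\end{equation}
The relations~\eqref{eq:comm} also provide two kinds of elements of $H$. An automorphism of $\JJ$ defines one, denoted by the same letter, which acts on the parameters of $U_1,U_3,U_5$ and centralises $U_2,U_4,U_6$. Next let $\lambda\in\FF^*$, and let $c\in\FF^*$, or $c\in\JJ^*$ if $\JJ$ is a field. Then there is $\delta(c,\lambda)\in H$ multiplying the parameters of $U_1,\dots,U_6$ by $c$, $\lambda\ssN(c)$, $\lambda c^{\#}$, $\lambda^2\ssN(c)$, $\lambda c$, $\lambda$ respectively.

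For a vertex $v$, let $Z_v$ be the group of collineations fixing everything within distance $3$ of $v$. The next lemma is well known.

\begin{lemma}\label{lem:central}
\begin{compactenum}[$(1)$]
\item $Z_{v_7}=U_4$, and if $\ssT=0$ then $Z_{v_6}=U_3$. For any point $y$, a nontrivial element of $Z_y$ fixes no point at distance $4$ from~$y$.
\item Each nontrivial element of $U_2U_4$ lies in $Z_y$ for exactly one point $y$ of $v_6$.
\item If an element of $U_1\cdots U_5$ fixes all lines through two points of $v_6$, then it fixes all lines meeting $v_6$.
\end{compactenum}
\end{lemma}

\begin{proof}
(1) By definition $Z_{v_7}\leq U_4$. Conversely, $U_4$ is central in $U$ and fixes $v_4$ and $v_{10}$, which represent the two $U$-orbits on the vertices at distance $3$ from $v_7$. If $\ssT=0$ then $U_3$ is central, and the same argument applies. For the last claim we may take the two points to be $v_7$ and $v_3$, and use the regularity of $U_4$.

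(2) By~(1), these groups $Z_y$ are $U_4$ and the groups $x_6(t)^{-1}U_2x_6(t)=\{x_2(u)x_4(tu)\mid u\in\FF\}$ with $t\in\FF$.

(3) The stabiliser of $v_6$ normalises $U_1\cdots U_5$ and is $2$-transitive on the points of $v_6$. So we may take the two points to be $v_5$ and $v_7$, and then the element lies in $U_2U_3U_4$. This group is normalised by $U_6$, which is transitive on the points of $v_6$ other than $v_7$.
\end{proof}

\subsection{Unipotent radicals and a factorisation}\label{sec:radical}

The group $Q_i=U_{i-5}\cdots U_{i-1}$ is the unipotent radical of the stabiliser of $v_i$. It depends only on the vertex $v_i$, fixes its neighbours, and acts regularly on the vertices opposite $v_i$. From now on we put $p=v_7$, $q=v_1$ and $Q=Q_7$.

For a line $L$ through $p$, let $y_L$ be the unique point beyond $L$ that is collinear with $q$, and let $A_L$ be its stabiliser in $Q$. Thus $A_{v_6}=U_2U_3$ and $A_{v_8}=U_5U_6$.

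\begin{lemma}\label{lem:factor}
Let $\theta\in G$ fix $p$ and $q$, and let $L$ be a line through $p$. Then $Q=C_Q(\theta)A_L$ if and only if every point beyond $L$ is collinear with a fixed point opposite~$p$.
\end{lemma}

\begin{proof}
By regularity, the fixed points opposite $p$ are the points $cq$ with $c\in C_Q(\theta)$, and the points beyond $L$ are the points $gy_L$ with $g\in Q$. The only point beyond $L$ collinear with $cq$ is $cy_L$. So $gy_L$ is collinear with $cq$ if and only if $g\in cA_L$.
\end{proof}

The proofs of Lemmas~\ref{lem:fixed} and~\ref{lem:factor} do not depend on which vertices are called points, so their duals hold too.

By~\eqref{eq:comm}, the abelianisation of $Q$ is $V=Q/U_4$. We identify $V$ with $\FF\oplus\JJ\oplus\JJ\oplus\FF$, writing $(t,a,b,u)$ for the image of $x_6(-t)x_5(a)x_3(b)x_2(u)$. This is Freudenthal's well-known module. Let $s$ be the unique element of $U_7x_1(1)U_7$ stabilising $\Sigma$ \cite[(6.1)]{TW}. It induces the reflection of $\Sigma$ fixing $p$ and $q$. Conjugation gives the following maps of~$V$:
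\begin{equation}\label{eq:V}
\begin{aligned}
x_1(z):\ (t,a,b,u)&\mapsto\bigl(t,\ a+tz,\ b+z\times a+tz^{\#},\ u+\ssT(z,b)+\ssT(z^{\#},a)+t\ssN(z)\bigr),\\
s:\ (t,a,b,u)&\mapsto(-u,\ b,\ -a,\ t).
\end{aligned}
\end{equation}
The first is~\eqref{eq:comm} modulo $U_4$, and the second is read off from \cite[(29.35), (32.12)]{TW}. We put
$$
\rho=x_1(1)s.
$$

\section{Domestic collineations of Moufang hexagons}

We keep the notation of Section~\ref{sec:background} and take the three kinds of domestic collineation in turn.

\subsection{Line-domestic collineations}\label{sec:line}

\begin{prop}\label{prop:line}
Every nontrivial line-domestic collineation $\theta$ is a long root elation.
\end{prop}

\begin{proof}
By the dual of Lemma~\ref{lem:fixed} we may assume, after conjugation, that $\theta$ fixes $v_6$ and $v_{12}$ and maps $v_7$ to $v_5$. The dual of Lemma~\ref{lem:factor} then gives $Q_6=C_{Q_6}(\theta)U_4U_5$. So $\theta$ commutes with some element $g=x_2(1)x_4(t)x_5(a)$. Since $g$ fixes all lines through $v_7$, it also fixes all lines through $\theta v_7=v_5$, and hence $a=0$. By Lemma~\ref{lem:central}(2), $g\in Z_y$ for a unique point $y$ of $v_6$. Therefore $\theta y=y$.

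Conjugating again, we may assume that $\theta$ fixes $v_6$, $v_7$ and $v_{12}$, and hence all of $v_6,\dots,v_{12}$. Then $\theta=uh$ with $u\in U_6$ and $h\in H$. All lines through $v_7$ and $v_{11}$ are fixed by $u$, and also by $\theta$, by the dual of Lemma~\ref{lem:fixed}(1). So $h_1$ and $h_5$ are the identity. By~\eqref{eq:H} so is $h_6$. Hence $h=1$ and $\theta\in U_6$.
\end{proof}

\subsection{Point-domestic collineations}\label{sec:point}

\begin{thm}\label{thm:normal}
Let $\theta$ be a nontrivial point-domestic collineation. After replacing $\JJ$ by an isotope, which is unnecessary if $\JJ$ is a field, $\theta$ is conjugate to $\rho h$ for an automorphism $h$ of $\JJ$ satisfying
\begin{equation}\label{eq:trace}
z+hz+h^2z=\ssT(z)\quad\text{for all $z\in\JJ$.}
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:fixed} we may assume that $\theta$ fixes $p$ and $q$ and maps $v_8$ to $v_6$. Together with Lemma~\ref{lem:factor}, it gives
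\begin{equation}\label{eq:factor}
Q=C_Q(\theta)\,U_5U_6.
\end{equation}
We have $\theta v_6=x_1(c)v_8$ for some $c\in\JJ$. Thus $\theta=x_1(c)n$, where $n$ induces the same reflection of $\Sigma$ as~$s$.

Suppose that $c=0$, so that $\theta U_i\theta^{-1}=U_{8-i}$. By~\eqref{eq:factor}, $\theta$ commutes with some $g=x_2(1)x_5(a)x_6(t)$. Then $g=\theta g\theta^{-1}=x_6(t')x_3(a')x_2(u')$ with $t'\neq0$. Comparing images in $V$ gives $a=a'=0$, $u'=1$ and $t=t'$. So $x_2(1)$ commutes with $x_6(t)\neq1$, contrary to~\eqref{eq:comm}.

Hence $c\neq0$. We arrange that $c=1$, by conjugating with $\delta(c,1)^{-1}$ if $\JJ$ is a field, and by passing to an isotope otherwise. Now $\theta=\rho h$ with $h\in H$, and by~\eqref{eq:V} it acts on $V$ as
$$
(t,a,b,u)\mapsto(-h_2u,\ \ h_3b-h_2u,\ \ -h_5a+1\times h_3b-h_2u,\ \ *\,).
$$
By~\eqref{eq:factor}, each pair $(b,u)$ extends to a fixed vector $(t,a,b,u)$. The first two coordinates give $t=-h_2u$ and $a=h_3b+t$, and the third then reads
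$$
b+h_3b+h_5h_3b-\ssT(h_3b)=t-h_5t.
$$
Since $b\in\JJ$ and $t\in\FF$ are arbitrary, both sides vanish:
\begin{equation}\label{eq:two}
h_5t=t,\qquad b+h_3b+h_5h_3b=\ssT(h_3b).
\end{equation}

It remains to combine this with~\eqref{eq:H}. Put $\lambda=h_6(1)$. Taking $z=t=1$ in~\eqref{eq:H} gives $h_1(1)=h_3(1)=\lambda^{-1}$. Taking $b=1$ in~\eqref{eq:two} gives $1+2\lambda^{-1}=3\lambda^{-1}$, so $\lambda=1$. Now~\eqref{eq:H} with $z=1$ shows that $h_6$, $h_3$ and $h_2$ are the identity on $\FF$. Its first equation then shows that $h_5=h_1$ is $\FF$-linear, and its last equation that $\ssT(h_1z)=\ssT(z)$. Linearising $h_3(z^{\#})=(h_1z)^{\#}$ gives $h_3(1\times z)=1\times h_1z$, that is, $\ssT(z)-h_3z=\ssT(z)-h_1z$. Thus $h_1=h_3=h_5$ is an automorphism of $\JJ$, and~\eqref{eq:two} becomes~\eqref{eq:trace}.
\end{proof}

\begin{lemma}\label{lem:algebra}
Let $h$ be an automorphism of $\JJ$ satisfying~\eqref{eq:trace}. Then one of the following holds.
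\begin{compactenum}[$(1)$]
\item $h=1$, and $\JJ$ is mixed or equal to $\FF$.
\item $\JJ/\FF$ is a cubic Galois extension and $h$ generates its Galois group.
\end{compactenum}
\end{lemma}

\begin{proof}
If $\ssT(z)=0$ for all $z$, then the bilinear form $\ssT$ vanishes and $\JJ$ is mixed. In this case $h=1$, because $h$ preserves the injective map $\ssN(z)=z^3$.

Otherwise choose $e$ with $\ssT(e)=1$. If $ha=a$, then~\eqref{eq:trace} gives
$$
\ssT(a\times e)=a\times(e+he+h^2e)=a\times1=\ssT(a)-a,
$$
so $a\in\FF$. Hence $\ker(h-1)=\FF$, and we may assume that $h\neq1$. Applying $h-1$ to~\eqref{eq:trace} gives $h^3=1$. We claim that $\dim\JJ\leq3$. If $\kar\FF=3$ this is clear, since $(h-1)^3=0$.

Let $\kar\FF\neq3$, and extend scalars to $\KK=\FF(\omega)$, where $\omega$ is a primitive cube root of unity. The norm stays anisotropic. Indeed, suppose that $\omega\notin\FF$ and $\ssN(x+\omega y)=0$ with $x,y\in\JJ$ and $y\neq0$. Then the cubic polynomial $\ssN(x+Xy)$ has the factor $X^2+X+1$, and so has a root $t\in\FF$. Thus $x=-ty$, and $\ssN(x+\omega y)=(\omega-t)^3\ssN(y)\neq0$, a contradiction.

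Write $\JJ\otimes\KK=\KK\oplus J_1\oplus J_2$, where $h$ acts on $J_i$ as $\omega^i$. Replacing $\omega$ by $\omega^2$ if necessary, we can choose $a\neq0$ in $J_1$. Let $S$ be the span of $1,a,a^{\#}$. If $b\in J_2$, then $a\times b$ is fixed by $h$, so it lies in $\KK$. Therefore
$$
\ssN(a)b=a^{\#}\times(a\times b)-\ssT(a^{\#},b)a\in S,
$$
and $J_2\subseteq S$. Since $a^{\#}\in J_2$ and $a^{\#\#}=\ssN(a)a\neq0$, the same argument with $a^{\#}$ in place of $a$ gives $J_1\subseteq S$. This proves the claim.

So $\JJ/\FF$ is a separable cubic extension. For $z\in\JJ\setminus\FF$, the elements $z$ and $hz$ have the same minimal polynomial $X^3-\ssT(z)X^2+\ssT(z^{\#})X-\ssN(z)$. The field automorphism sending $z$ to $hz$ agrees with $h$ on the basis $1,z,z^{\#}$. Hence $h$ is a field automorphism of order~$3$.
\end{proof}

We turn to existence. The next result will also give existence for the dual split Cayley hexagons.

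\begin{prop}\label{prop:galois}
If $\JJ/\FF$ is a cubic Galois extension, then each generator $\sigma$ of its Galois group is point-domestic.
\end{prop}

\begin{proof}
We show that every point $x$ is fixed or collinear with a fixed point. Since $\sigma$ centralises $U_6$, it fixes $v_6$ pointwise and centralises $U_{12}$. So its centraliser is transitive on the points of $v_6$. One of these points is within distance $4$ of $x$, and we may assume that it is $p$. There is nothing to prove unless $x$ lies beyond some line $L$ through~$p$.

If $\sigma L=L$, then $L=v_6$ or $L=x_1(t)v_8$ with $t\in\FF$. As $\sigma$ centralises $U_6$, $U_2$ and $x_1(t)$, it fixes $L$ pointwise, and we are done.

Suppose that $\sigma L\neq L$. The space $V$ has dimension $8$. By~\eqref{eq:V}, the image $\bar A_L$ of $A_L$ is a subspace of dimension $4$. So is the image $W=\{(t,a,b,u)\mid t,a,b,u\in\FF\}$ of $C_Q(\sigma)$. We have $\bar A_{v_6}\cap\bar A_{v_8}=0$, and the stabiliser of $p$ and $q$ is $2$-transitive on the lines through $p$. Since $\sigma$ fixes $W$ elementwise, it follows that
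$$
W\cap\bar A_L\subseteq\bar A_L\cap\bar A_{\sigma L}=0.
$$
Hence $V=W\oplus\bar A_L$. As $U_4\leq C_Q(\sigma)$, we get $Q=C_Q(\sigma)A_L$, and Lemma~\ref{lem:factor} applies.
\end{proof}

\subsection{Exceptional domestic collineations}\label{sec:exceptional}

The next proposition is proved in~\cite{PTM}, by separate methods for finite and infinite hexagons. We give one argument for both. Its last paragraph is essentially \cite[Lemma~9.1]{PTM}.

\begin{prop}\label{prop:large}
If $|\FF|>2$, then every domestic collineation $\theta$ is point-domestic or line-domestic.
\end{prop}

\begin{proof}
Let $v$ be a vertex opposite $\theta v$, and $w$ a neighbour of $v$. By domesticity, $\theta w$ is the unique neighbour of $\theta v$ that is not opposite $w$. So $g\theta w=\theta gw$ for every $g\in G$ fixing $v$ and $\theta v$. In other words,
\begin{equation}\label{eq:proj}
\text{if $v$ is opposite $\theta v$ and $g$ fixes both, then $[g,\theta]$ fixes all neighbours of $v$.}
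\end{equation}
Suppose that a point $x$ is opposite $\theta x$, and let $L$ be any line through $x$. By domesticity there is a geodesic $(x,L,y,M,y',\theta L,\theta x)$. We claim that $\theta y=y'$ and $\theta M=M$.

If $\theta y\neq y'$, we may assume that $(\theta^{-1}y',L,y,M,y',\theta L)=(v_5,\dots,v_{10})$. Let $g=x_5(1)$. Since $g\in Q_6\cap Q_{10}$, we have $[g,\theta]\in Q_6$. Each point $v\neq v_5,v_7$ of $L$ is opposite $\theta v$, and $g$ fixes both $v$ and $\theta v$. There are at least two such points, so by~\eqref{eq:proj} and Lemma~\ref{lem:central}(3), $[g,\theta]$ fixes all lines through $v_5$. But $\theta^{-1}g\theta$ fixes all lines through $v_5=\theta^{-1}v_9$, while $g$ does not. This contradiction shows that $\theta y=y'$.

If $\theta M\neq M$, we may assume instead that $(\theta^{-1}y,\theta^{-1}M,y)=(v_5,v_6,v_7)$. Let $g=x_4(1)$. Then $\theta^{-1}g\theta\in Z_{v_5}=U_2$, so by Lemma~\ref{lem:central}(2), $[g,\theta]$ is a nontrivial element of $Z_r$ for some point $r$ of $v_6$. Choose a point $v\neq v_5,v_7,r$ on $v_6$ and a line $K\neq v_6$ through $v$. Then $(K,v,v_6,y,M,\theta v,\theta K)$ is a geodesic, and it is fixed by $g\in Z_y$. By~\eqref{eq:proj}, $[g,\theta]$ fixes $K$ pointwise, contrary to Lemma~\ref{lem:central}(1). This proves the claim.

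It follows that every point collinear with $y$ and not on $M$ is opposite its image. Now let $K$ be an arbitrary line. Among the points opposite their images choose $x$ nearest to $K$, and let $L$ be the first line on the geodesic from $x$ to $K$. By minimality, the second point on this geodesic, if there is one, is $y$, and the third, if there is one, lies on $M$. So $K$ has a point in common with the fixed line $M$, and $d(K,\theta K)\leq4$. Thus $\theta$ is line-domestic.
\end{proof}

\begin{lemma}\label{lem:small}
If $\FF=\FF_2$, then $\theta=x_2(1)x_6(1)$ is domestic and has order~$4$.
\end{lemma}

\begin{proof}
By~\eqref{eq:comm}, $\theta^2=x_4(1)$. So $\theta$ has order $4$, and its $Q$-conjugates lie in $\theta U_4=\{\theta,\theta^{-1}\}$. Each of $x_2(1)$ and $x_6(1)$ fixes a line through $q$. Hence $d(gq,\theta gq)=d(q,\theta^{\pm1}q)\leq4$ for all $g\in Q$, so no point opposite $p$ is opposite its image.

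Let $K$ be a line opposite $\theta K$. Since $\theta$ fixes all lines through $p$, we have $d(p,K)=5$. So two of the three points of $K$ are opposite $p$. On these two points $\theta$ agrees with the non-opposition bijection from $K$ to $\theta K$, and therefore it does so on the third. Thus no chamber containing $K$ is opposite its image.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Every line equals or meets a line within distance $3$ of $p$, so the elements of $U_4=Z_p$ are line-domestic. The elements $\delta(1,\lambda)$ are transitive on $U_6\setminus\{1\}$, so the long root elations form one class. Now apply Proposition~\ref{prop:line}.

\smallskip
(2) By Theorem~\ref{thm:normal} and Lemma~\ref{lem:algebra}, only the listed hexagons can have nontrivial point-domestic collineations. For these hexagons $\JJ$ is a field. By the same two results, every such collineation is conjugate to $\rho$ in cases (a) and (b), and to $\rho\sigma$ or $\rho\sigma^{-1}$ in case (c), where $\mathrm{Gal}(\JJ/\FF)=\langle\sigma\rangle$. Note also that if a point-domestic collineation fixes an apartment vertexwise, then by Lemma~\ref{lem:fixed}(1) its fixed structure is a large full subhexagon.

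In case (a), $x_3(1)$ has order $3$ and lies in $Z_{v_6}$. Every point is within distance $2$ of a point fixed by $Z_{v_6}$. So $x_3(1)$ is point-domestic, and it represents the unique class.

In case (c), $\sigma$ is point-domestic by Proposition~\ref{prop:galois}, and hence conjugate to $\rho\sigma^{\epsilon}$ for some $\epsilon=\pm1$. Let $\delta=\delta(-1,1)$. By the uniqueness in the definition of $s$, we have $\sigma s\sigma^{-1}=s$ and $\delta s\delta^{-1}=s^{-1}$. Thus $\sigma$ commutes with $\rho$ and with $s^{-1}\delta$, and the latter element conjugates $\rho$ to $\rho^{-1}$. So $\rho\sigma^{-\epsilon}$ is conjugate to $(\rho\sigma^{\epsilon})^{-1}$, and hence to $\sigma^{-1}$. Both $\sigma$ and $\sigma^{-1}$ have order $3$ and fix $\Sigma$ vertexwise, which proves~(c).

In case (b), let $\sigma$ permute the indeterminates of $\EE=\FF(X_1,X_2,X_3)$ cyclically. In the triality hexagon of $\EE/\EE^{\sigma}$, restricting all root group parameters to $\FF$ gives a copy of $\Gamma$ as a subhexagon, on which $\rho\sigma$ acts as $\rho$. By~(c), $\rho$ is therefore point-domestic of order~$3$.

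To find its fixed structure, label the lines through $p$ by $\FF\cup\{\infty\}$, giving $x_1(z)v_8$ the label $z$. The groups $Z_y$ with $y\neq p$ on this line have image $\FF(1,z,z^2,z^3)$ in $V$. So by~\eqref{eq:V}, $\rho$ acts on the labels as $z\mapsto1-z^{-1}$, and it fixes $z$ exactly when $-z$ is a root of $X^2+X+1$. If this polynomial is reducible, it has two distinct roots. Then $\rho$ fixes $p$, $q$ and two lines through $p$, and hence an apartment. If it is irreducible, then $\rho$ fixes no line through $p$, and so, by uniqueness of geodesics, no line at all. Its fixed points are then pairwise opposite, and they form an ovoid by Lemma~\ref{lem:fixed}(1).

\smallskip
(3) By Proposition~\ref{prop:large} we may assume that $\FF=\FF_2$. As $\ssN$ is anisotropic, the Chevalley--Warning theorem gives $\dim\JJ\leq3$, so $\JJ$ is $\FF_2$ or $\FF_8$. The domestic collineation in Lemma~\ref{lem:small} has order $4$, whereas by (1) and (2) the nontrivial line-domestic and point-domestic collineations have orders $2$ and $3$. It is therefore exceptional, and its class is the only one by Theorem~\ref{thm:small}.
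\end{proof}

\subsection{Concluding comments}

The proof gives a representative of each class of nontrivial domestic collineations. These are $x_4(1)$ in every Moufang hexagon, $\rho$ in the mixed and dual split Cayley hexagons, $\sigma^{\pm1}$ in type ${^3}\sD_4$, and $x_2(1)x_6(1)$ when $\FF=\FF_2$. All of them fix a chamber, except for $\rho$ when $X^2+X+1$ is irreducible over $\FF$. This recovers \cite[Corollary~2(3)]{PVM2}.

\begin{thebibliography}{9}

\bibitem{McC}
K.~McCrimmon, The Freudenthal--Springer--Tits constructions of exceptional Jordan algebras, \textit{Trans. Amer. Math. Soc.} 139 (1969), 495--510.

\bibitem{PTM}
J.~Parkinson, B.~Temmermans and H.~Van Maldeghem, The combinatorics of automorphisms and opposition in generalised polygons, \textit{Ann. Comb.} 19 (2015), 567--619. Numbering as in arXiv:1309.6190.

\bibitem{PVM1}
J.~Parkinson and H.~Van Maldeghem, Automorphisms and opposition in spherical buildings of exceptional type, I, \textit{Canad. J. Math.} 74 (2022), 1517--1578.

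\bibitem{PVM2}
J.~Parkinson and H.~Van Maldeghem, Automorphisms and opposition in spherical buildings of exceptional type, II: Moufang hexagons, \textit{Innov. Incidence Geom.} 20 (2023), 443--470. Numbering as in arXiv:2208.12320.

\bibitem{TW}
J.~Tits and R.~M.~Weiss, \textit{Moufang Polygons}, Springer Monographs in Mathematics, Springer, 2002.

\bibitem{HVM}
H.~Van Maldeghem, \textit{Generalized Polygons}, Monographs in Mathematics 93, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
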